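# Almost periodically forced reaction–diffusion equations on an interval are generically Morse–Smale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dissipative equations $u_t=u_{xx}+f(t,x,u)$ on an interval. The time dependence is almost periodic, or more generally minimal and uniquely ergodic, and need not be small. We prove that for all boundary values outside a closed null set, the equation has finitely many minimal sets, all hyperbolic, with transverse connections. Every solution converges to one of them, and the pullback attractor attracts forwards, uniformly and exponentially. The main step is a Sard theorem for invariant measures, valid for arbitrary ergodic forcing. We also prove that the non-autonomous equilibria of the Chafee–Infante equation are hyperbolic.

## 1. Introduction

### 1.1 Setting

Let $p\cdot t$ be a continuous flow on a compact metric space $P$. The main example is the hull of an almost periodic function, which is minimal and uniquely ergodic. Let $\mathcal F$ be the set of continuous $f:P\times[0,1]\times\mathbb R\to\mathbb R$ such that $f_u$ is continuous and
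$$\limsup_{|u|\to\infty}\ \max_{p,x}\ f(p,x,u)/u<0 .$$
For $f\in\mathcal F$ and $\lambda\in\mathbb R$, consider mild solutions of
$$u_t=u_{xx}+f(p\cdot t,x,u)\quad(0<x<1),\qquad B_0u=0,\quad B_1u=\lambda. \tag{$E_\lambda$}$$
We treat two cases at once. The table also defines a functional $s$ and a function $\psi$.

| | $B_0u$ | $B_1u$ | $s(u)$ | $\psi(x)$ |
|---|---|---|---|---|
| Dirichlet | $u(0)$ | $u(1)$ | $u_x(0)$ | $x$ |
| Neumann | $u_x(0)$ | $u_x(1)$ | $u(0)$ | $x^2/2$ |

Let $Y=\{u\in C^1[0,1]:B_0u=0\}$, with the $C^1$ norm. Put $X_\lambda=\{u\in Y:B_1u=\lambda\}$ and $X=X_0$. The substitution $u=v+\lambda\psi$ turns $(E_\lambda)$ into $(E_0)$ with nonlinearity
$$f_\lambda(p,x,v)=f(p,x,v+\lambda\psi(x))+\lambda\psi''(x). \tag{1.1}$$

The solutions define a skew-product semiflow $\tau_t(p,u_0)=(p\cdot t,u(t,p,u_0))$ on $P\times Y$. Its restriction to $P\times X_\lambda$ has a global attractor with sections $A_\lambda(p)$. The family $\{A_\lambda(p\cdot t)\}_{t\in\mathbb R}$ is the pullback attractor of $(E_\lambda)$.

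By backward uniqueness, $\tau$ is a flow on every compact invariant set $K$. For $q=(p,u_0)\in K$ put
$$a_q(t,x)=f_u\big(p\cdot t,x,u(t,p,u_0)(x)\big).$$
We call $K$ *hyperbolic of index $i$* if the equations $v_t=v_{xx}+a_qv$ in $X$ have exponential dichotomies on $\mathbb R$, with $i$-dimensional unstable spaces and constants independent of $q\in K$.

### 1.2 Previous results

For autonomous equations, equilibria are generically hyperbolic (Brunovský–Chow [BC]), and transversality is then automatic (Henry [He2], Angenent [An1]). The generic equation is therefore Morse–Smale. Chen, Chen and Hale [CCH] extended the transversality theorem to periodic forcing. See [JR, SZ] for autonomous and periodic equations on the circle.

Almost periodic forcing allows much more complicated behaviour. Even a scalar ODE can have bounded solutions but no almost periodic one [Jo]. Shen and Yi [SY1, SY2] proved that minimal sets of one-dimensional parabolic equations are almost one-to-one covers of $P$, and that hyperbolic $\omega$-limit sets are copies of $P$; see also [SWZ]. These results do not say how often hyperbolicity holds. Morse–Smale structure has been established for small non-autonomous perturbations of autonomous Morse–Smale systems [BCLR].

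Langa, Obaya and Sanz [LOS] studied when the pullback attractor also attracts forwards. For linear-dissipative equations with zero upper Lyapunov exponent, they showed that forward attraction can fail for a residual set of $p$, and that the pullback attractor can be Li–Yorke chaotic.

To my knowledge, it was not known whether such behaviour can persist under perturbation. For quasiperiodically forced circle maps, strange non-chaotic attractors do occur for parameter sets of positive measure [Ja].

### 1.3 Results

**Theorem A.** *Let $P$ be minimal and uniquely ergodic, and let $f\in\mathcal F$. There is a closed set $\mathcal N\subset\mathbb R$ of Lebesgue measure zero such that for $\lambda\notin\mathcal N$, equation $(E_\lambda)$ has the following properties.*

* **(M1)** *There are finitely many minimal sets. They are hyperbolic, and they are the graphs of continuous maps $\varphi_1,\dots,\varphi_n:P\to X_\lambda$. Denote their indices by $i_1,\dots,i_n$.*
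* **(M2)** *Every solution approaches some $\varphi_k(p\cdot t)$ exponentially as $t\to\infty$. Every bounded entire solution also approaches some $\varphi_j(p\cdot t)$ exponentially as $t\to-\infty$. Either it equals $\varphi_j(p\cdot t)$, or $i_j>i_k$.*
* **(M3)** *Stable and unstable manifolds are transverse. That is, along every bounded entire solution, each $y\in X$ can be written as $v^-(0)+v^+(0)$, where $v^\pm$ is a bounded solution of the variational equation on $\pm t\ge0$.*
* **(M4)** *For every bounded $B\subset X_\lambda$ there are $C,\gamma>0$ such that*
$$\operatorname{dist}\big(u(t,p,B),A_\lambda(p\cdot t)\big)\le Ce^{-\gamma t}\qquad(p\in P,\ t\ge0).$$
*The map $p\mapsto A_\lambda(p)$ is continuous in the Hausdorff metric.*

In particular, there are no Li–Yorke pairs. If the forcing is almost periodic, every solution is asymptotic to one of finitely many almost periodic solutions. No smallness, concavity or Diophantine condition is needed.

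Let $\mathcal F_R=\{f\in\mathcal F: uf<0\text{ for }|u|\ge R\}$, with the topology of locally uniform convergence of $f$ and $f_u$.

**Corollary B.** *Let $P$ be minimal and uniquely ergodic. The set of $f$ for which the homogeneous problem $(E_0)$ satisfies (M1)–(M4) is open and dense in $\mathcal F_R$.*

Density is obtained through the perturbation (1.1), so it also holds among smooth or analytic nonlinearities. In one space dimension, the phenomena of [LOS] are thus confined to a closed nowhere dense set of equations.

The core of the proof needs neither minimality nor unique ergodicity.

**Theorem C.** *Let $\nu$ be an ergodic measure of any compact flow $P$, and let $f\in\mathcal F$. For almost every $\lambda$, no ergodic invariant measure of $(E_\lambda)$ projecting to $\nu$ has a zero Lyapunov exponent.*

The method also decides hyperbolicity for specific equations. Carvalho, Langa and Robinson [CLR1] constructed the non-autonomous equilibria of the Chafee–Infante equation, which were studied further in [BCV]. Their hyperbolicity is listed as open in [CLLM, §5]. Part (a) below proves it.

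**Theorem D.** *Take homogeneous Dirichlet conditions.*

*(a) Let $h,\beta:\mathbb R\to\mathbb R$ be bounded and uniformly continuous, with $\inf\beta>0$. Let $\xi$ be a bounded entire solution of*
$$u_t=u_{xx}+h(t)u-\beta(t)u^3$$
*with $\inf_t\|\xi(t)\|>0$, whose zero set is $\{0,\frac1j,\dots,1\}$ for every $t$. Then $\xi$ is hyperbolic of index $j-1$.*

*(b) Let $P$ be minimal with unique invariant measure $\nu$. Let $f=f(p,u)\in\mathcal F$ be odd in $u$, with $f(p,u)/u$ nonincreasing for $u>0$. Then (M1)–(M4) hold if and only if*
$$\int_P f_u(p,0)\,d\nu\notin\{j^2\pi^2:j\ge1\}.$$

**Idea of the proof.** For equilibria, shooting makes $\lambda$ a function of $s(u)$, and Sard's theorem applies to this function. We replace equilibria by ergodic measures $\mu$, and $s(u)$ by $S(\mu)=\int s\,d\mu$. The zero number shows that $S(\mu)$ determines $\mu$, even when $\lambda$ varies. We then prove that a zero exponent forces $d\lambda/dS=0$, which gives Theorem C. A countability argument upgrades this to uniform hyperbolicity.

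## 2. Linear tools

Let $\mathcal C$ be the closed ball of radius $L$ in $L^\infty(\mathbb R\times(0,1))$, with the weak* topology. It is compact and metrizable, and the time shifts $\sigma_t$ form a flow on it. In each argument we take $L$ large enough for the coefficients that occur.

For $c\in\mathcal C$ and $y\in Y$, let $w(t)=\Phi(t,c)y$ solve
$$w_t=w_{xx}+cw,\qquad B_0w=0,\quad B_1w=B_1y,\quad w(0)=y. \tag{2.1}$$
The difference of two solutions $u,\bar u$ over the same $p$, *possibly with different values of $\lambda$*, solves (2.1) with
$$c=\int_0^1f_u\big(p\cdot t,x,\bar u+\theta(u-\bar u)\big)\,d\theta. \tag{2.2}$$

Standard parabolic estimates and backward uniqueness give the following.

**(L)** The map $(t,c,y)\mapsto\Phi(t,c)y$ is continuous. Each $\Phi(t,c)$ is linear and injective, and $\|\Phi(t,c)\|\le C_1e^{C_1t}$. The operators $\Phi(1,c)$ map the unit ball into a single compact set $\mathcal K\subset Y$. Also,
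$$\|\Phi(1,c)-\Phi(1,\bar c)\|\le C_1\|c-\bar c\|_{L^\infty((0,1)^2)}.$$

### 2.1 The zero number

Call $y\in Y$ *nondegenerate* if $y$ and $y_x$ have no common zero in $[0,1]$. This implies $s(y)\ne0$. For such $y$, let $Z(y)$ be the number of zeros in $(0,1)$. In the Neumann case, add $1$ if $y_x(1)\neq0$ and $y(1)y_x(1)\le0$.

With this convention, $Z$ is invariant under nonzero scalar multiplication. It is locally constant on the nondegenerate elements of $X$, and also on those of $Y\setminus X$.

**(Z)** *For a nonzero solution $w$ of (2.1) on an open time interval, the times at which $w(t)$ is degenerate form a locally finite set. The number $Z(w(t))$ is constant between these times and drops strictly across each of them.*

For $B_1w=0$ this is [An2, Theorem C]. Theorem D of [An2] gives the same conclusion for the number of zeros of a solution that does not vanish at either endpoint.

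Suppose $B_1w\ne0$, and fix $t_0$. Choose $x_1<1$ close to $1$ so that, for $t$ near $t_0$, we have $w(t,x_1)\neq0$ and one of the following holds on $[x_1,1]$: either $w$ has no zero, or we are in the Neumann case and $w_x$ has no zero. The contribution of $[x_1,1]$ to $Z$ is then constant near $t_0$. Reflect $w$ at $x=0$, oddly or evenly, and apply [An2, Theorem D] on $[-x_1,x_1]$. This proves (Z).

**Lemma 2.1.** *Let $w$ be a nonzero solution of (2.1) on $[0,\infty)$. Suppose that $\sigma_{t_n}c\to c$ and $r_nw(t_n)\to w(0)$ for some $t_n\to\infty$ and $r_n>0$. Then $w(t)$ is nondegenerate for all $t>0$.*

*Proof.* By (L), $r_nw(t+t_n)\to w(t)$. If $w(t)$ is nondegenerate, then $Z(w(t))=Z(w(t+t_n))$ for large $n$. So $Z(w(t))$ equals the eventual value of $Z(w(\cdot))$, and no drop occurs. ∎

### 2.2 Floquet bundles

We use the following theorem of Chow, Lu and Mallet-Paret [CLM]; see also [SY2]. The version in $X$ follows from the $L^2$ version by smoothing.

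**(F)** *For each $c\in\mathcal C$ and $k\ge0$, equation (2.1) has an entire solution $v_k$ in $X$ that is nondegenerate with $Z(v_k(t))=k$ for all $t$. It is unique up to a scalar. Its value $e_k(c)$ at $t=0$, normalized by $\|e_k\|=1$ and $s(e_k)>0$, is continuous in $c$.*

*For each $N\ge0$ there is an invariant splitting $X=E_N(c)\oplus F_N(c)$, with projections bounded uniformly in $c$, such that*
$$E_N=\operatorname{span}(e_0,\dots,e_{N-1}),\qquad F_N=\mathbb Re_N\oplus F_{N+1}.$$
*Nondegenerate elements of $E_N$ have $Z\le N-1$, and those of $F_N$ have $Z\ge N$. There are $D_N,\gamma_N>0$ such that for all unit vectors $v\in E_N(c)$ and $y\in F_N(c)$,*
$$\|\Phi(t,c)y\|\le D_Ne^{-\gamma_Nt}\|\Phi(t,c)v\|\qquad(t\ge0). \tag{2.3}$$

The Lyapunov exponents of a compactly supported ergodic measure $\mu$ of $\tau$ are therefore
$$\chi_k(\mu)=\int\rho_k\,d\mu,\qquad \rho_k(q)=\log\|\Phi(1,a_q)e_k(a_q)\|.$$
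They decrease strictly in $k$, by (2.3). They tend to $-\infty$, since the trace formula for $L^2$ volumes gives $\sum_{k<N}\chi_k\le NL-\pi^2\sum_{k<N}k^2$. Put $\chi_{-1}=+\infty$.

**Lemma 2.2.** *(a) If $\chi_{i-1}(\mu)>0>\chi_i(\mu)$ for every ergodic $\mu$ on a compact invariant set $K$, then $K$ is hyperbolic of index $i$.*

*(b) If the equation in $X$ with coefficient $c$ has an exponential dichotomy on $\mathbb R$ of index $i$, then its unstable and stable spaces are $E_i$ and $F_i$.*

*Proof.* (a) The functions $\rho_k$ are continuous. The Krylov–Bogolyubov argument shows that $v_{i-1}$ (if $i\ge1$) grows and $v_i$ decays exponentially, uniformly on $K$. By (F), vectors of $E_i$ grow at least as fast as $v_{i-1}$, and vectors of $F_i$ decay at least as fast as $v_i$.

(b) Suppose a stable vector lies outside $F_i$. Its nonzero $E_i$-component then has a bounded forward orbit, so all of $F_i$ is stable by (2.3). The stable space would strictly contain $F_i$, although both have codimension $i$. Hence the stable space is $F_i$, at all times.

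A solution in $E_i$ is now the image of its unstable component under the bounded projection onto $E_i$ along $F_i$. It therefore decays in the past. So $E_i$ is the unstable space. ∎

### 2.3 Recurrence of cocycles

Atkinson's theorem [At], applied to the ergodic components of the natural extension, gives the following.

**(A)** *Let $H$ be a continuous map of a Polish space that preserves a probability measure $m$. Let $\rho$ be bounded and continuous, and put $\rho^{(n)}=\sum_{j<n}\rho\circ H^j$. If $\rho^{(n)}/n\to0$ almost everywhere, then for almost every $z$ there are $n_l\to\infty$ with $H^{n_l}z\to z$ and $\rho^{(n_l)}(z)\to0$.*

## 3. A Sard theorem for invariant measures

Fix an ergodic measure $\nu$ on $P$. Let $\mathcal E$ be the set of compactly supported ergodic measures of $\tau$ on $P\times Y$ that project to $\nu$. Each $\mu\in\mathcal E$ is carried by a single $P\times X_{\lambda(\mu)}$. Conversely, every ergodic measure of some $(E_\lambda)$ over $\nu$ is carried by the attractor, and so belongs to $\mathcal E$. Define
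$$S(\mu)=\int s(u)\,d\mu(p,u).$$

**Lemma 3.1.** *Each $\mu\in\mathcal E$ is carried by the graph of a Borel map $\varphi_\mu:P\to Y$. For distinct $\mu,\bar\mu\in\mathcal E$,*
$$|S(\mu)-S(\bar\mu)|=\int_P|s(\varphi_\mu-\varphi_{\bar\mu})|\,d\nu>0. \tag{3.1}$$

*Proof.* Let $m$ be a compactly supported ergodic measure for the flow on triples $(p,u,\bar u)$, not carried by the diagonal $u=\bar u$. Almost every triple is recurrent and off the diagonal. By Lemma 2.1, $s(u(t)-\bar u(t))\ne0$ for all $t>0$, so its sign is independent of $t$. By invariance and ergodicity, $s(u-\bar u)$ has one strict sign $m$-almost everywhere.

Consider the relatively independent self-joining $\int\mu_p\otimes\mu_p\,d\nu(p)$, where $\mu_p$ are the conditional measures of $\mu$. Almost every ergodic component $m$ has both marginals equal to $\mu$, so $\int s(u-\bar u)\,dm=0$. By the first paragraph, these components are carried by the diagonal. Hence almost every $\mu_p$ is a point mass.

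For $\mu\ne\bar\mu$, apply the first paragraph to the image of $\nu$ under $p\mapsto(p,\varphi_\mu(p),\varphi_{\bar\mu}(p))$. ∎

The next lemma shows that for stationary solutions, the single number $s(y)$ controls $\|y\|$ in probability. Put $G(c,y)=(\sigma_1c,\Phi(1,c)y)$.

**Lemma 3.2.** *For every $\varepsilon>0$ there is $\kappa=\kappa(\varepsilon,L)>0$ such that every $G$-invariant probability measure $m$ with compact support in $\mathcal C\times(Y\setminus\{0\})$ satisfies*
$$m\{|s(y)|\le\kappa\|y\|\}\le\varepsilon.$$

*Proof.* Let $\hat m$ be the image of $m$ under $(c,y)\mapsto(c,y/\|y\|)$. It is invariant under the normalized map $\hat G$, which is continuous by (L).

We first show that the family of all such $\hat m$ is tight. The function
$$g(c,y)=\log\|\Phi(1,c)y\|-\log\|y\|$$
has $m$-integral zero, and it is bounded above by a constant $C>0$ depending only on $L$. Hence $m\{g<-r\}\le C/r$ for $r>0$. Where $g\ge-r$, the normalization of $\Phi(1,c)y$ lies in $e^r\mathcal K$. By invariance,
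$$\hat m(\mathcal C\times e^r\mathcal K)\ge1-C/r.$$

If the lemma fails, there are measures $m_n$ with $\hat m_n\{|s|\le1/n\}>\varepsilon$. A weak limit point $\hat m_\infty$ is $\hat G$-invariant and satisfies $\hat m_\infty\{s=0\}\ge\varepsilon$. But $\hat m_\infty$-almost every point is recurrent, so Lemma 2.1 gives $s(\Phi(1,c)y)\neq0$ almost everywhere. By invariance $\hat m_\infty\{s=0\}=0$, a contradiction. ∎

Let $\mathcal E_R$ consist of the measures in $\mathcal E$ supported in $\{\|u\|\le R\}$.

**Proposition 3.3.** *Let $\mu\in\mathcal E_R$ have a zero Lyapunov exponent. If $\mu_n\in\mathcal E_R\setminus\{\mu\}$ and $S(\mu_n)\to S(\mu)$, then*
$$\frac{\lambda(\mu_n)-\lambda(\mu)}{S(\mu_n)-S(\mu)}\longrightarrow0.$$

*Proof.* Write $\varphi,\varphi_n$ for the graphs and $\lambda,\lambda_n$ for the boundary values. Suppose that, along a subsequence,
$$|\lambda_n-\lambda|\ge\alpha|S(\mu_n)-S(\mu)|\quad\text{with }\alpha>0.$$

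*Step 1: the difference quotients are tight.* Put
$$W_n(p)=\frac{\varphi_n(p)-\varphi(p)}{\lambda_n-\lambda}\in X_1.$$
Let $c_n(p)\in\mathcal C$ be the coefficient (2.2) for the solutions through $\varphi_n(p)$ and $\varphi(p)$. Then
$$W_n(p\cdot1)=\Phi(1,c_n(p))W_n(p)\qquad\nu\text{-a.e.} \tag{3.2}$$
The law of $(c_n,W_n)$ is $G$-invariant and has compact support in $\mathcal C\times X_1$, so Lemma 3.2 applies to it. By (3.1),
$$\int|s(W_n)|\,d\nu\le\frac1\alpha,\qquad\int|s(\varphi_n-\varphi)|\,d\nu\to0.$$
Lemma 3.2 and Markov's inequality show that $\|W_n\|$ is bounded in probability, and that $\|\varphi_n-\varphi\|\to0$ in probability. By (3.2) and the compactness in (L), the laws of $W_n$ are tight in $X_1$.

*Step 2: a stationary solution of the variational equation with boundary value $1$.* Let $K=\operatorname{supp}\mu$ and $q(p)=(p,\varphi(p))$. Along a further subsequence, the laws of $(q,W_n)$ converge weakly to a probability measure $m$ on $K\times X_1$ with first marginal $\mu$.

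Since $f_u$ is uniformly continuous on bounded sets, $c_n(p)-a_{q(p)}\to0$ in $L^\infty((0,1)^2)$, in probability. By (L), (3.2) and Step 1,
$$W_n(p\cdot1)-\Phi(1,a_{q(p)})W_n(p)\to0\quad\text{in probability}.$$
Hence $m$ is invariant under the continuous map
$$H(q,y)=(\tau_1q,\Phi(1,a_q)y).$$

*Step 3: this is incompatible with a zero exponent.* Let $\chi_k(\mu)=0$. Then $\rho_k^{(n)}/n\to0$ almost everywhere, because this limit is invariant under the flow and $\mu$ is ergodic. By (A), there are $(q,y)\in K\times X_1$ and $n_l\to\infty$ with
$$H^{n_l}(q,y)\to(q,y),\qquad\rho_k^{(n_l)}(q)\to0.$$
Put $W(t)=\Phi(t,a_q)y$ and $v(t)=\Phi(t,a_q)e_k(a_q)$. Since $v(n)=\exp(\rho_k^{(n)}(q))\,e_k(a_{\tau_nq})$, we have
$$\sigma_{n_l}a_q\to a_q,\qquad W(n_l)\to W(0),\qquad v(n_l)\to v(0).$$

As $s(v(1))\neq0$, we can choose $r\in\mathbb R$ so that $w=W-rv$ satisfies $s(w(1))=0$. The solution $w$ is nonzero because $B_1w=1$. It satisfies the hypotheses of Lemma 2.1, yet $w(1)$ is degenerate. This is a contradiction. ∎

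**Proof of Theorem C.** Fix $R$. Let $D\subset[-R,R]$ be the set of values $S(\mu)$, where $\mu\in\mathcal E_R$ has a zero exponent. By Lemma 3.1, the formula $\Lambda(S(\mu))=\lambda(\mu)$ defines a function on $D$. Given $\varepsilon>0$, let
$$D_n=\{\zeta\in D:\ |\Lambda(\zeta')-\Lambda(\zeta)|\le\varepsilon|\zeta'-\zeta|\ \text{ whenever }\zeta'\in D,\ |\zeta'-\zeta|\le1/n\}.$$
By Proposition 3.3, these sets increase to $D$.

Partition $[-R,R]$ into intervals of length at most $1/n$. This shows that $\Lambda(D_n)$ has outer measure at most $2R\varepsilon$. Lebesgue outer measure is continuous along increasing unions, so the same bound holds for $\Lambda(D)$. Thus $\Lambda(D)$ is null. Take the union over $R\in\mathbb N$. ∎

## 4. From measures to uniform hyperbolicity

In this section $P$ is minimal, so every minimal set of $\tau$ projects onto $P$. Write
$$M\times_P\bar M=\{(p,u,\bar u):(p,u)\in M,\ (p,\bar u)\in\bar M\}.$$
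For fixed boundary conditions, the following lemma goes back to Shen and Yi [SY1, SY2]. We need it across different values of $\lambda$.

**Lemma 4.1.** *Let $M\ne\bar M$ be minimal sets in $P\times Y$.*

*(a) The diagonal is the only minimal subset of $M\times_PM$.*

*(b) On $M\times_P\bar M$, the difference $u-\bar u$ is nondegenerate. Both $Z(u-\bar u)$ and the sign of $s(u-\bar u)$ are constant.*

*Proof.* Let $Q$ be any minimal set of triples that is off the diagonal. Its points are recurrent, so $u-\bar u$ is nondegenerate on $Q$ by Lemma 2.1. Since $Q$ is connected, $Z(u-\bar u)$ and the sign of $s(u-\bar u)$ are constant on $Q$.

(a) If such a $Q$ lay in $M\times_PM$, we could assume $s(\bar u)>s(u)$ on $Q$. Since $Q$ projects onto $M$ under $(p,u,\bar u)\mapsto(p,u)$, the function $s$ would have no maximum on $M$. This is impossible.

(b) Let $Q_1,Q_2$ be minimal subsets of $M\times_P\bar M$. A minimal subset of $Q_1\times_PQ_2$ projects to minimal subsets of $M\times_PM$ and $\bar M\times_P\bar M$. These are the diagonals by (a), so $Q_1$ meets $Q_2$. Hence $M\times_P\bar M$ has a unique minimal subset $Q$.

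Every orbit in $M\times_P\bar M$ accumulates on $Q$ in both time directions. So $Z(u-\bar u)$ takes its value on $Q$ at arbitrarily large positive and negative times. By (Z), it is constant and $u-\bar u$ is never degenerate. The sign of $s(u-\bar u)$ is then constant along the orbit, and equals its sign on $Q$. ∎

**Proposition 4.2.** *If $P$ is minimal and uniquely ergodic, then for almost every $\lambda$ all minimal sets of $(E_\lambda)$ are hyperbolic.*

*Proof.* For a minimal set $M\subset P\times Y$, let $J(M)$ be the convex hull of the numbers $S(\mu)$, where $\mu$ is ergodic on $M$. All these measures project to $\nu$.

Let $M\neq\bar M$. By Lemma 4.1(b), the number
$$S(\mu)-S(\bar\mu)=\int s(\varphi_\mu-\varphi_{\bar\mu})\,d\nu$$
has the same strict sign for all ergodic $\mu$ on $M$ and $\bar\mu$ on $\bar M$. So the intervals $J(M)$, taken over all minimal sets and all $\lambda$, are pairwise disjoint. Only countably many of them have positive length. Since $S$ is injective, all other minimal sets are uniquely ergodic.

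Discard these countably many values of $\lambda$, together with the null set of Theorem C. For any remaining $\lambda$, each minimal set has a single ergodic measure, and that measure has no zero exponent. Lemma 2.2(a) applies. ∎

## 5. The global dynamics

**Proposition 5.1.** *Let $P$ be minimal and $f\in\mathcal F_R$. Suppose that all minimal sets of $(E_0)$ are hyperbolic. Then (M1)–(M4) hold for $f$, and for all nonlinearities in a neighbourhood of $f$ in $\mathcal F_R$.*

In each argument below, all solutions considered have norm at most some $R_1$. We take $L>1+\max_{|u|\le R_1}|f_u|$.

### 5.1 Local facts and a no-return lemma

Let $K$ be a hyperbolic compact invariant set of index $i$. We use three standard facts of local hyperbolic theory; see [He1, §7.6] and [CLR2, Chapters 7–8]. They apply to the time-one maps, which are $C^1$ on $X$ with derivatives uniformly continuous on bounded sets.

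* **(H1) Roughness.** There is $\varepsilon\in(0,1)$ such that every $c$ with $\|c-a_q\|_\infty\le\varepsilon$ for some $q\in K$ has an exponential dichotomy of index $i$, with uniform constants.
* **(H2) Attraction by local unstable manifolds.** There are $\delta_0,C,\gamma>0$ with the following property. If a solution stays $\delta_0$-close during $[t_1,t_2]$ to an orbit in $K$ over the same $p$, then $\operatorname{dist}(u(t_2),A_0(p\cdot t_2))\le Ce^{-\gamma(t_2-t_1)}$.
* **(H3) Persistence.** If $f_n\to f$, then each orbit in $K$ is approximated by an entire solution of the equation with nonlinearity $f_n$. The error tends to zero uniformly in time and in the orbit.

Choose $\delta\le\delta_0$ so that, for $|u|\le R_1$, the function $f_u$ varies by at most $\varepsilon/2$ when $u$ varies by $2\delta$. We are free to decrease $\delta$.

Call a solution $w$ of (2.1) in $X$, defined on some interval, *admissible* if $\|w\|\le2R_1$ and, for some $q\in K$,
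$$\|c(t)-a_q(t)\|_\infty\le\varepsilon\quad\text{for almost every $t$ with }\|w(t)\|\le\delta.$$
The difference between a solution of $(E_0)$ and an orbit in $K$ over the same $p$ is admissible.

**Lemma 5.2.** *(a) Let $w$ be admissible on $J$, with $\|w\|\le\delta$ on $J$.*

* *If $J=(-\infty,0]$, then $w$ decays exponentially in the past, and $Z(w)\le i-1$ at nondegenerate times.*
* *If $J=[0,\infty)$, then $w$ decays exponentially in the future, and $Z(w)\ge i$ at nondegenerate times.*
* *If $J=\mathbb R$, then $w=0$.*

*(b) There is $\eta\in(0,\delta)$ such that every admissible $w$ on $[t_1,t_2]$ with $\|w(t_1)\|,\|w(t_2)\|\le\eta$ satisfies $\|w\|\le\delta$ on all of $[t_1,t_2]$.*

*Proof.* (a) Replace $c$ by $a_q$ outside $J$. Then apply (H1), Lemma 2.2(b) and (F).

(b) Otherwise there are admissible $w_n$ on intervals $[t_n,t_n']$ whose norms tend to zero at both endpoints but exceed $\delta$ in between. Let $\alpha_n\le\beta_n$ be the first and last times at which $\|w_n\|=\delta$. By (L), $\alpha_n-t_n\to\infty$.

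By compactness, a subsequence of $w_n(\alpha_n+\cdot)$ converges to an admissible solution $w^-$ on $(-\infty,0]$ with $\|w^-\|\le\delta=\|w^-(0)\|$. Choose $t^-<0$ with $w^-(t^-)$ nondegenerate. By (a),
$$Z(w_n(\alpha_n+t^-))\le i-1\quad\text{for large }n.$$

We may also assume that $w_n(\beta_n)\to y$ and $\sigma_{\beta_n}c_n\to c$, with $\|y\|=\delta$. If $t_n'-\beta_n$ had a finite limit point $T$, then $\Phi(T,c)y=0$, contrary to injectivity. So $t_n'-\beta_n\to\infty$, and $w^+=\Phi(\cdot,c)y$ is admissible and bounded by $\delta$ on $[0,\infty)$. Choose $t^+>0$ with $w^+(t^+)$ nondegenerate. By (a),
$$Z(w_n(\beta_n+t^+))\ge i\quad\text{for large }n.$$
The two inequalities contradict (Z). ∎

### 5.2 Proof of Proposition 5.1

**(M1).** Let $M$ be minimal, and take $K=M$. By Lemma 4.1(a), two orbits in $M$ over the same $p$ are $\eta$-close at arbitrarily large positive and negative times. By Lemma 5.2 they coincide. So $M$ is the graph of a map $\varphi$, which is continuous because $M$ is compact.

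Suppose a minimal set contains a point $(p,u)$ with $\|u-\varphi(p)\|<\eta$. By recurrence and Lemma 5.2, that minimal set equals $M$.

If there were infinitely many minimal sets, a sequence of distinct ones would converge in the Hausdorff metric to a compact invariant subset of the attractor. This subset contains a minimal set $M$, which contradicts the preceding paragraph.

From now on, take $\delta$ and $\eta$ valid for all $\varphi_j$, with $2\delta<\min_{j\ne k}\min_p\|\varphi_j(p)-\varphi_k(p)\|$.

**(M2).** Every $\omega$-limit set contains a minimal set. So every solution is $\eta$-close to some $\varphi_k(p\cdot t)$ at arbitrarily large times. By Lemma 5.2, it eventually stays $\delta$-close and converges exponentially. The same argument applies to $\alpha$-limit sets.

Let $\xi$ be a bounded entire solution running from $\varphi_j$ to $\varphi_k$. If $j=k$, then $\xi(t)=\varphi_j(p\cdot t)$ by Lemma 5.2. If $j\neq k$, then Lemmas 4.1(b) and 5.2(a), together with (Z), give
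$$i_k\le Z(\xi-\varphi_k)\big|_{+\infty}\le Z(\xi-\varphi_k)\big|_{-\infty}=Z(\varphi_j-\varphi_k),$$
$$Z(\varphi_j-\varphi_k)=Z(\xi-\varphi_j)\big|_{+\infty}\le Z(\xi-\varphi_j)\big|_{-\infty}\le i_j-1.$$

**(M3).** We follow the idea of [He2, An1]. The claim is immediate along $\varphi_j(p\cdot t)$. Let $\xi$ run from $\varphi_j$ to $\varphi_k$ with $j\ne k$. Let $c$ be the coefficient of its variational equation, and put $i=i_k<i_j$.

For large $T$, define two coefficients:

* $c^-$ equals $c$ for $t\le-T$, and the linearization along $\varphi_j$ afterwards;
* $c^+$ equals $c$ for $t\ge T$, and the linearization along $\varphi_k$ before.

By (H1), they have dichotomies of indices $i_j$ and $i$ respectively.

Let $U$ be the space of solutions of the variational equation whose value at time $-T$ lies in $E_i(\sigma_{-T}c^-)$. It has dimension $i$. By Lemma 2.2(b) and (F), its nonzero elements are bounded in the past and have $Z\le i-1$.

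Similarly, nonzero solutions whose value at time $T$ lies in $F=F_i(\sigma_Tc^+)$ are bounded in the future and have $Z\ge i$. By (Z), $U(T)\cap F=\{0\}$. Since $F$ has codimension $i$, we get $X=U(T)\oplus F$.

Given $y\in X$, choose $v^-\in U$ with $\Phi(T,c)y-v^-(T)\in F$. Then $y-v^-(0)$ has a bounded forward orbit.

**(M4).** We adapt an argument of Babin and Vishik [BV]. There is $T$ such that no solution starting in $B$ stays more than $\eta$ away from all the $\varphi_j$ during an interval of length $T$. Otherwise a limit of time translates would be a bounded entire solution that contradicts (M2).

Fix a solution $u$ starting in $B$, and a time $t>T$. For each $j$, take the convex hull of the times in $[0,t]$ at which $u$ is $\eta$-close to $\varphi_j$. By Lemma 5.2(b), $u$ is $\delta$-close to $\varphi_j$ throughout this interval. The intervals are therefore disjoint.

Let $\ell_1,\dots,\ell_m$ be the lengths of the nonempty intervals, in chronological order, so that $1\le m\le n$. Their complement in $[0,t]$ has length at most $(n+1)T$. Apply (H2) on the $r$-th interval, and then use (L) and the invariance of the attractor up to time $t$. This gives, for each $r$,
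$$\operatorname{dist}(u(t),A_0(p\cdot t))\le C'\exp\Big(-\gamma\ell_r+C_1\sum_{k>r}\ell_k\Big).$$

The function $\max_r\big(\gamma\ell_r-C_1\sum_{k>r}\ell_k\big)$ is continuous and homogeneous of degree one. It is positive on the simplex $\{\ell_k\ge0,\ \sum\ell_k=1\}$, as one sees by taking the last $r$ with $\ell_r>0$. Hence it is at least
$$\gamma'\sum_k\ell_k\ge\gamma'\big(t-(n+1)T\big)$$
for some $\gamma'>0$ depending only on $\gamma$, $C_1$ and $n$. This proves the exponential estimate.

Now take the compact set $B=\bigcup_pA_0(p)$. The compact sets $u(t,p\cdot(-t),B)$ contain $A_0(p)$ and depend continuously on $p$. By the estimate, they converge to $A_0(p)$ in the Hausdorff metric, uniformly in $p$. So $p\mapsto A_0(p)$ is continuous.

**Openness.** Suppose that $f_n\to f$ in $\mathcal F_R$ and that $f_n$ has a non-hyperbolic minimal set $M_n$. The sets $M_n$ lie in a common compact set. A subsequence converges in the Hausdorff metric to an invariant set for $f$, which contains the graph of some $\varphi_j$.

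For large $n$, an orbit $u_n$ in $M_n$ is therefore $\eta/2$-close to $\varphi_j$ at arbitrarily large positive and negative times. Let $\xi_n$ be the solution near $\varphi_j$ given by (H3), over the same base point. For large $n$, the difference $u_n-\xi_n$ is admissible, and it is $\eta$-small at those times. By Lemma 5.2, $u_n=\xi_n$.

Thus $M_n$ is uniformly close to the graph of $\varphi_j$, and it is hyperbolic by (H1). This is a contradiction. ∎

### 5.3 Proofs of Theorem A and Corollary B

Let $\mathcal N$ be the set of $\lambda$ for which $(E_\lambda)$ has a non-hyperbolic minimal set. It is null by Proposition 4.2. For bounded $\lambda$, the functions $f_\lambda$ of (1.1) lie in a common $\mathcal F_R$ and depend continuously on $\lambda$. By Proposition 5.1, $\mathcal N$ is closed and (M1)–(M4) hold outside it. This proves Theorem A.

In Corollary B, openness is Proposition 5.1. For density, let $f\in\mathcal F_R$. There is $d>0$ such that $\operatorname{sign}(u)f\le-d$ for $|u|\ge R-d$. Hence $f_\lambda\in\mathcal F_R$ for $|\lambda|<d$. Let $\lambda\to0$ outside $\mathcal N$. ∎

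## 6. The Chafee–Infante equation

In this section the boundary conditions are homogeneous Dirichlet, and $P$ is any compact flow. Assume that $f=f(p,u)\in\mathcal F$ is odd in $u$ and that $f(p,u)/u$ is nonincreasing for $u>0$. Put $h(p)=f_u(p,0)$.

**Lemma 6.1.** *Let $\mu$ be an ergodic measure not carried by $P\times\{0\}$. Then $Z(u)$ is almost everywhere equal to a constant $j-1$, and*
$$\chi_{j-2}(\mu)>0\ge\chi_{j-1}(\mu).$$
*If $\chi_{j-1}(\mu)=0$, then $f(p,u(x))\equiv h(p)u(x)$ for almost every $(p,u)$, and $\int h\,d\mu=j^2\pi^2$.*

*Proof.* Let $u(t)$ be the solution through a $\mu$-typical point, which in particular is recurrent. Extend $u$ to an odd $2$-periodic function of $x$. It then solves the equation on the whole line.

*Step 1: the shape of $u$.* We use the reflection argument of [CM], also used in [BCV]. For $x_0\in\mathbb R$, the function $u(t,x_0+x)-u(t,x_0-x)$ solves a linear Dirichlet problem on $(0,1)$. It is recurrent together with its coefficient. By Lemma 2.1, either it vanishes identically or $u_x(t,x_0)\ne0$ for all $t$.

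So every critical point of $u(t,\cdot)$ is a centre of even symmetry for all times. Lemma 2.1 applied to $u$ itself gives $u_x(t,0)\neq0$.

Let $\ell/2$ be the first positive critical point. By symmetry, the zeros of $u$ are $\ell\mathbb Z$ and its critical points are $\ell/2+\ell\mathbb Z$. Since $u(t,1)=0$, we have $\ell=1/j$ for an integer $j$, which is almost everywhere constant by ergodicity. The coefficient $a=f_u(p\cdot t,u)$ is even about each point of $\ell\mathbb Z$. Replacing $u$ by $-u$ if necessary, assume that $u>0$ on $(0,\ell)$.

*Step 2: the exponent $\chi_{j-1}$.* Extend the positive Floquet solution for $a$ on $(0,\ell)$ by odd reflections. By the uniqueness in (F), the result is $v=v_{j-1}$. On $(0,\ell)$,
$$u_t-u_{xx}-au=f-uf_u\ge0.$$
By comparison, $\theta(t)=\sup_{0<x<\ell}v/u$ is finite and nonincreasing. So $v$ is bounded in the future, and $\chi_{j-1}\le0$.

Suppose $\chi_{j-1}=0$. By (A), $(u(n_l),v(n_l))\to(u(0),v(0))$ in $C^1$ for some $n_l\to\infty$. Hence $\theta$ is constant on $[0,\infty)$.

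The function $\theta u-v$ is a nonnegative supersolution on $(0,\ell)$. If $f-uf_u\not\equiv0$ for $t\ge0$, the strong maximum principle and Hopf's lemma would make $\theta$ decrease. So $f=uf_u$ along the solution. This means that $f(p\cdot t,z)/z$ is constant for $0<z\le\max u(t)$, and therefore $f(p\cdot t,u)=h(p\cdot t)u$. It follows that
$$\frac d{dt}\log\int_0^\ell u\sin(j\pi x)\,dx=h(p\cdot t)-j^2\pi^2.$$
Recurrence and Birkhoff's theorem give $\int h\,d\mu=j^2\pi^2$.

*Step 3: the exponent $\chi_{j-2}$, for $j\ge2$.* Now let $v=v_{j-2}$. Differentiating the variation of constants formula on the circle shows that $u_x$ solves $w_t=w_{xx}+aw$. By smoothing, $u_x(0,\cdot)\in C^1[0,1]$ depends continuously on the point of the attractor.

The function $u_x(t,\cdot)$ is nonzero at both endpoints and has exactly $j$ zeros in $(0,1)$. These are simple by [An2, Theorem D].

The Wronskian $u_xv_x-u_{xx}v$ has opposite signs at $x=0$ and $x=1$. Indeed, $v$ vanishes at both endpoints, and from $x=0$ to $x=1$ the sign of $u_x$ is multiplied by $(-1)^j$ and that of $v_x$ by $(-1)^{j-1}$. So at time $t=1$ the Wronskian vanishes at some interior point.

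Since $v$ and $u_x$ have only simple zeros, there is $r\neq0$ such that $w=u_x-rv$ has a multiple zero at $t=1$. The solution $w$ never vanishes at the endpoints. Its number of zeros $z(t)$ is therefore nonincreasing, and **drops strictly at $t=1$**.

Suppose $\chi_{j-2}=0$. By (A), there are $n_l\to\infty$ with $w(t+n_l)\to w(t)$ in $C^1$ for every $t\ge0$. Choose $t\in(0,1)$ at which all zeros are simple. Then $z(t+n_l)=z(t)$ for large $l$, which contradicts the drop.

Suppose $\chi_{j-2}<0$. Then $v(t)\to0$ as $t\to\infty$, so $z=j$ at large recurrence times. As $t\to-\infty$ we have $\|v(t)\|\to\infty$, so
$$\frac{w(t)}{\|v(t)\|}+r\,\frac{v(t)}{\|v(t)\|}\to0\quad\text{in }C^1.$$
By (F), the functions $v(t)/\|v(t)\|$ lie in a compact set of functions with exactly $j$ zeros in $[0,1]$, all simple. Hence $z(t)\le j$ for very negative $t$. This again contradicts the drop.

Therefore $\chi_{j-2}>0$. ∎

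**Proof of Theorem D.** (a) Let $P$ be the hull of $(h,\beta)$, and let $K$ be the closure of the orbit of $\xi$. Every function in $K$ is nonzero, vanishes at the multiples of $1/j$, and does not change sign between consecutive multiples. So every ergodic measure on $K$ has this same $j$ in Lemma 6.1. Since $\inf\beta>0$, the equality case of the lemma is impossible. Lemma 2.2(a) shows that $K$ is hyperbolic of index $j-1$.

(b) The exponents of the minimal set $P\times\{0\}$ are $\int h\,d\nu-j^2\pi^2$, for $j\ge1$. So the stated condition is necessary, and it makes this set hyperbolic.

Assume the condition, and let $M$ be any other minimal set. By Lemma 4.1(b) with $\bar M=P\times\{0\}$, the number $Z(u)$ is constant on $M$. By Lemmas 6.1 and 2.2(a), $M$ is hyperbolic. Proposition 5.1 gives (M1)–(M4). ∎
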